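# Differentially rotating disks of dust from the Newtonian limit to the extreme Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rigidly rotating disk of dust is one of the few rotating bodies for which Einstein's equations have been solved at all field strengths. Its differentially rotating relatives have been known only from numerical work. This paper proves that they exist. Every rotation law sufficiently close to rigid rotation belongs to a continuous sequence of regular disks of positive density, which starts at a Newtonian disk, passes through all central redshifts and ends at the extreme Kerr black hole. For weak fields the rotation law need not be close to rigid. The inverse scattering method is used to show that the rigid disk is non-degenerate along its entire sequence, including the black hole limit. The exterior field is controlled by harmonic map estimates.

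## I. Introduction

Galaxies and accretion disks rotate differentially, whereas the exactly solvable models of self-gravitating rotating disks in General Relativity rely on a constant angular velocity. Neugebauer and Meinel [1] showed how the inverse scattering method solves the boundary value problems for a black hole and for the rigidly rotating disk of dust of Bardeen and Wagoner [2,3], and they applied it to the balance of two black holes. The balance problem has since been settled, first for two and then for any number of black holes [4,5].

The theory of the disk has been extended as well. Klein and Richter added a counter-rotating stream, and Klein proved regularity of these solutions up to their ultrarelativistic limit [6]. Lenells and Fokas rederived the rigid disk as a linearizable boundary value problem, and Lenells added a central black hole [7]. All of these solutions have constant angular velocity.

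For differential rotation no linearization of the boundary conditions is known. Ansorg and Meinel [8] and Ansorg [9] solved them numerically and found transitions to the extreme Kerr solution, in agreement with a conjecture of Bardeen and Wagoner. Ansorg also conjectured that all Newtonian disks extend into the relativistic regime. The representation of the vacuum field used in [9] was later justified [10]. The solvability of the boundary conditions, however, is an assumption in [9], and to my knowledge it has not been proved since. The existence theorems of Schaudt and Pfister [11] concern Dirichlet data of limited size.

This paper supplies an existence proof. It replaces the single sequence of rigid disks by a family of complete sequences that depends on a free function. The vacuum problem is first solved for arbitrary data on the disk, in a way that remains meaningful in the black hole limit. The dust conditions then become an equation for these data, and the main task is to invert its linearization at every rigid disk. Two facts make this possible. A matrix solution of the Linear Problem is a polynomial at the rim of the disk, and this polynomial determines the data on the disk through a Volterra equation.

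The rigid solution and its parameter relations are due to [1,3]. They are rederived here because the derivation has to be linearized.

## II. The boundary value problem

We consider stationary, axisymmetric and equatorially symmetric fields,

$$ds^2=e^{2\nu}(d\rho^2+d\zeta^2)+\rho^2e^{\sigma}(d\phi-\omega\,dt)^2-e^{-\sigma}dt^2 . \tag{1}$$

The coordinates are adapted to the disk. It covers $\rho\le1$, $\zeta=0$, and $\omega$ vanishes at its centre (index $c$). Asymptotic flatness means

$$\sigma=\sigma_\infty+O(r^{-1}),\qquad \omega=\omega_\infty+O(r^{-3}),\qquad r^2=\rho^2+\zeta^2, \tag{2}$$

with first derivatives decaying one order faster. Let $\Omega(\rho)$ be the angular velocity of the dust. Quantities referring to an observer at infinity carry a hat:

$$\rho_0=e^{\sigma_\infty/2},\quad (\hat\rho,\hat\zeta)=\rho_0(\rho,\zeta),\quad \hat\sigma=\sigma-\sigma_\infty,\quad \hat\omega=\rho_0(\omega-\omega_\infty),\quad \hat\Omega=\rho_0(\Omega-\omega_\infty). \tag{3}$$

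Thus $\rho_0$ is the usual coordinate radius. The central redshift is $Z_0=1/\kappa-1$, where $\kappa=\rho_0e^{-\sigma_c/2}$. A change of the unit of length,

$$(\sigma,\omega,\Omega)\to(\sigma+l,\ e^{-l}\omega,\ e^{-l}\Omega), \tag{4}$$

multiplies both $\rho_0^2$ and the angular momentum $J$ by $e^l$. Our sequence parameter is the invariant $k=\rho_0/\sqrt J$.

To describe regularity at the rim, put

$$\rho=\tfrac12(R+R^{-1})\sin\theta,\qquad \zeta=\tfrac12(R-R^{-1})\cos\theta, \tag{5}$$

and regard $R,\theta$ as polar coordinates outside the unit sphere $S$. The two sides of the disk become the hemispheres of $S$, and the rim becomes its equator. On $S$ we have $\partial_R=\cos\theta\,\partial_\zeta$. We fix $0<\alpha<1$ and require $\sigma,\omega$ to be locally of class $C^{3,\alpha}$ in $R\ge1$. All function spaces consist of functions with axial and equatorial symmetry.

Let $g$ be the $(t,\phi)$ block of the metric. For dust with proper surface density $\Sigma$ and four-velocity $u$, the junction conditions on the upper side are

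$$g_{,\zeta}=-4\pi\Sigma e^\nu(2u\otimes u+g),\qquad \nu_{,\zeta}=-2\pi\Sigma e^\nu .$$

The second follows from the first, from Eq. (12) below and from the geodesic equation $g_{,\rho}(u,u)=0$. In terms of the velocity $v=\rho e^\sigma(\Omega-\omega)$, which must obey $|v|<1$, the conditions on $S$ are

$$G_1\equiv(1+v^2)\,\omega_{,R}-2(\Omega-\omega)\,\sigma_{,R}=0, \tag{6}$$

$$G_2\equiv e^{-\sigma}(1-v^2)-e^{-\sigma_c}+2\int_0^\theta\rho^2e^\sigma(\Omega-\omega)\,\Omega_{,\theta}\,d\theta=0, \tag{7}$$

$$G_3\equiv\sigma_{,R}\big|_{\rm rim}=0 . \tag{8}$$

Equation (7) is the integrated geodesic equation. Equation (8) says that the density

$$4\pi\Sigma=-e^{-\nu}\,\frac{1-v^2}{1+v^2}\,\frac{\sigma_{,R}}{|\cos\theta|} \tag{9}$$

is bounded. The quotient $\Sigma/\sqrt{1-\rho^2}$ is then continuous on $[0,1]$. We call the density *positive* if this quotient is strictly positive.

A *rotation law* is a function $w\in C^{3,\alpha}(S)$ with $w_c=1$, for instance a smooth function of $\rho^2$. It is imposed by

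$$\Omega=\Omega_c\,w,\qquad\text{that is,}\qquad \hat\Omega-\hat\omega_c=(\hat\Omega_c-\hat\omega_c)\,w , \tag{10}$$

where $\Omega_c$ is an unknown constant. So $w$ is the profile of the angular velocity relative to gyroscopes at the centre. In the Newtonian limit it is the ordinary profile.

We shall prove the following statements.

**(A)** *Every rotation law whose Newtonian disk has positive density belongs to a one-parameter family of weakly relativistic disks of positive density. The post-Newtonian series of this family has a positive radius of convergence.*

**(B)** *For each central redshift $Z_0>0$ there is, up to (4), exactly one disk with $w=1$, $\hat\Omega>0$ and $\Sigma\ge0$. Its density is positive. The problem linearized about it, at fixed $J$ and $\rho_0$, has only the zero solution.*

**(C)** *There is a number $\delta_0>0$ with the following property. For every rotation law with $\|w-1\|_{C^{3,\alpha}}<\delta_0$ and every $k\in(0,\infty)$ there is a disk of positive density with these $w$ and $k$, depending continuously on both. For $k\to\infty$ it tends to the Newtonian disk. For $k\to0$ at fixed $J$, its mass $M$ and angular velocity satisfy*

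$$M^2/J=1+O(k),\qquad 2M\hat\Omega\to1\ \text{ uniformly on the disk},$$

*the redshift $Z_0$ diverges, and the metric in $\hat r>0$ converges to the extreme Kerr metric.*

The main result is (C). The number $\delta_0$ does not depend on the redshift.

## III. The field equations

Write $\Delta_n=\partial_\rho^2+\partial_\zeta^2+(n-2)\rho^{-1}\partial_\rho$ and $z=\rho+i\zeta$. The vacuum equations are

$$\Delta_3\sigma=-\rho^2e^{2\sigma}|\nabla\omega|^2,\qquad \Delta_5\omega=-2\nabla\sigma\cdot\nabla\omega, \tag{11}$$

$$(2\nu-\sigma)_{,z}=\rho\,(\sigma_{,z}^2-\rho^2e^{2\sigma}\omega_{,z}^2). \tag{12}$$

We integrate (12) with $2\nu=\sigma$ on the upper axis. By equatorial symmetry the lower axis is then regular too, and $\nu$ is continuous through the disk. In the coordinates (5), $\Delta_n$ is proportional to the Laplacian of $\mathbb R^n$ plus a smooth first order term. The rim is therefore an ordinary boundary point.

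The potentials

$$X=\rho^2e^\sigma,\qquad dY=\rho^3e^{2\sigma}(\omega_{,\rho}\,d\zeta-\omega_{,\zeta}\,d\rho), \tag{13}$$

with $Y$ odd in $\zeta$, turn (11) into the equations of a harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$. On the upper and lower axis $Y=\mp4J$, where

$$J=\frac18\int_0^\pi n\sin^3\theta\,d\theta,\qquad n=-e^{2\sigma}\omega_{,R}\big|_S . \tag{14}$$

With $\tilde r=1+kr$ and $\cos\vartheta=\zeta/r$, the extreme Kerr solution with $J=1$ and $\hat r=kr$ is

$$X_k=\sin^2\vartheta\Big(\tilde r^2+1+\frac{2\tilde r\sin^2\vartheta}{\tilde r^2+\cos^2\vartheta}\Big),\qquad Y_k=2\cos^3\vartheta-6\cos\vartheta-\frac{2\cos\vartheta\sin^4\vartheta}{\tilde r^2+\cos^2\vartheta}. \tag{15}$$

These expressions remain regular at $k=0$, where they describe the extreme Kerr throat. Appendix A proves the following.

**(E)** *Let $\mathsf d=(\sigma|_S,n)\in C^{3,\alpha}(S)\times C^{2,\alpha}(S)$ be any data with $J=1$, and let $k\ge0$. Then (11) has exactly one regular solution with these data and $\omega_c=0$ whose hyperbolic distance from (15) obeys*

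$$\operatorname{dist}\big((X,Y),(X_k,Y_k)\big)\le C/r . \tag{16}$$

*The constant is locally uniform in $(\mathsf d,k)$. On every bounded shell the solution, as an element of $C^{3,\alpha}$, is differentiable in $\mathsf d$. The solution and this derivative are continuous in $(\mathsf d,k)$, including at $k=0$. The solutions with $k>0$ are exactly the asymptotically flat solutions with $J=1$ and $\rho_0=k$.*

The boundary value problem is thereby reduced to one equation,

$$\mathcal G(\mathsf d,\Omega_c;k,w)\equiv(G_1,G_2,G_3)=0 . \tag{17}$$

The map $\mathcal G$ takes values in $C^{2,\alpha}(S)\times C^{3,\alpha}_0(S)\times\mathbb R$, where the index $0$ denotes functions vanishing at the poles. Both $\mathcal G$ and its derivative $D\mathcal G$ with respect to $(\mathsf d,\Omega_c)$ are continuous in all arguments.

## IV. The Linear Problem

In this section and the next, $\Omega$ is constant and (4) is used to make $\sigma_c=0$. Then

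$$\kappa=\rho_0=k\sqrt J . \tag{18}$$

For the moment, $(\sigma,\omega)$ is any regular solution of (11) that is asymptotically flat or comes from (E). The Killing vector $\chi=\partial_t+\Omega\partial_\phi$ is assumed to be timelike on $S$. Wherever it is timelike it has the Ernst potential $f=F+ib$, given by

$$F=e^{-\sigma}(1-v^2),\quad a=-\rho v/F,\quad b_{,\zeta}=F^2a_{,\rho}/\rho,\quad b_{,\rho}=-F^2a_{,\zeta}/\rho . \tag{19}$$

We normalize $f=1$ at the centre of the upper side. The vacuum equations are the integrability conditions of [1]

$$\Phi_{,z}=\begin{pmatrix}B&\lambda B\\ \lambda A&A\end{pmatrix}\Phi,\qquad \Phi_{,\bar z}=\begin{pmatrix}\bar A&\bar A/\lambda\\ \bar B/\lambda&\bar B\end{pmatrix}\Phi, \tag{20}$$

$$A=\frac{f_{,z}}{2F},\qquad B=\frac{\bar f_{,z}}{2F},\qquad \lambda=\frac{W}{K+iz},\qquad W^2=(K-\zeta)^2+\rho^2 .$$

We also use the frame transformation of [1, Sec. V A]. If $\Phi$ solves (20) for $\chi$, then $\mathbf T\Phi$ solves it for $\chi+\Omega'\partial_\phi$, where

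$$\mathbf T=(1+\Omega'a)\mathbf 1+\frac{i\Omega'}{F}\begin{pmatrix}\zeta-K&-W\\ W&K-\zeta\end{pmatrix}. \tag{21}$$

The eigenvectors of $\mathbf T$ do not depend on the frames. Its eigenvalues are $(H_\pm-\Omega-\Omega')/(H_\pm-\Omega)$ with $H_\pm=\omega\pm\rho/X$. Hence these transformations compose consistently. Near every point some Killing vector $\chi+\Omega'\partial_\phi$ is timelike, so (20) and (21) define a transport of $\Phi$ through the whole vacuum region. Ergosurfaces and light surfaces cause no singularity.

For non-real $K$ outside the segment $\Gamma=[-i,i]$, the function $W$ has one branch point in the vacuum region, $P=(|\Im K|,\Re K)$. At distance $l$ from $P$,

$$|\lambda|^{\pm1}\le\sqrt{1+2|\Im K|/l}\,. \tag{22}$$

This singularity is integrable. On the simply connected double cover branched at $P$ there is therefore a single-valued solution with $\Phi(P)=\mathbf 1$. Define

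$$L=\Phi\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Phi^{-1}=\begin{pmatrix}x_0&x_1-ix_2\\-x_1-ix_2&-x_0\end{pmatrix},\qquad x_0^2-x_1^2-x_2^2=1 . \tag{23}$$

This is the matrix $\mathcal L$ of [1, Sec. VI B]. It does not depend on the frame used at $P$, because $\mathbf T$ is diagonal there. From (20) and (21) one reads off three symmetries:

$$\begin{aligned}W\to-W:&\qquad x\to(x_0,-x_1,-x_2),\\ (\zeta,K,W)\to(-\zeta,-K,-W):&\qquad x\to(x_0,x_1,-x_2),\\ (K,W)\to(\bar K,\bar W):&\qquad x\to\bar x .\end{aligned}\tag{24}$$

Let $x^{\rm r}(K)$ be the value of $x$ at the rim and $x^{\rm c}(K)$ its value at the centre of the upper side. Both refer to $\chi$ and to the branch $W\sim K$.

These functions are holomorphic on $\mathbb C\setminus\Gamma$. For non-real $K$ this holds because $L\operatorname{diag}(1,-1)=\Phi(W)\Phi(-W)^{-1}$ is the transport along a fixed loop around $P$. To approach a real $K\ne0$, integrate along a fixed path to within a distance $l$ of the limiting point $P$, and from there straight to $P$. By (22), the last piece differs from $\mathbf 1$ by an amount that is uniformly small with $l$. So $x^{\rm r}$ and $x^{\rm c}$ are continuous across the real axis, and Morera's theorem applies. The same argument gives continuous one-sided limits of $x^{\rm r}$ in the interior of $\Gamma$, where $P$ lies on the upper or lower side of the disk.

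The weights $\lambda^{\pm1}$ do not depend on the solution. Hence $x$ inherits the continuity and differentiability stated in (E), and the preceding arguments apply to its first variation as well.

## V. Solution of the direct problem

### A. Axis and infinity

For $\lambda=1$, Eq. (20) is solved by $\begin{pmatrix}\bar f&1\\ f&-1\end{pmatrix}$. Integration along the axis gives, for real $K>0$,

$$x^{\rm c}(K)=\frac1{2F}\big(|f|^2+1,\ |f|^2-1,\ 2b\big)\Big|_{\rho=0,\ \zeta=K}. \tag{25}$$

For an asymptotically flat solution, $x^{\rm c}$ grows at most polynomially. To see this for $\Re K\ge0$, integrate along the axis up to $\zeta=|K|/2$. There change by (21) to the frame at rest at infinity, and go straight to $P$. On the last piece $A,B=O(|K|^{-2})$, so the transport is bounded. The transport along the disk is also bounded for large $K$, and (24) covers $\Re K<0$.

Thus $K=\infty$ is at most a pole, and its order can be read off from (25). On the axis $F=e^{-\sigma}$ and $b_{,\zeta}=-2(\Omega-\omega)$. It follows that

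$$x_0^{\rm c}-x_1^{\rm c}=\kappa^2+O(K^{-1}),\quad x_0^{\rm c}+x_1^{\rm c}=2\mu K^2+O(K),\quad x_2^{\rm c}=-mK+O(1),\quad m^2=2\mu\kappa^2, \tag{26}$$

where

$$m=2\kappa^2(\Omega-\omega_\infty),\qquad \mu=2\kappa^2(\Omega-\omega_\infty)^2=2\hat\Omega^2\rho_0^2/\kappa^2 . \tag{27}$$

The Laurent coefficients of $x^{\rm c}$ are integrals over $|K|=2$ and hence continuous in $k$. Therefore (26) also holds for $k=0$, with $\kappa=0$ and with $\mu,m$ defined as the coefficients shown.

### B. Rim

Now let the solution be a rigidly rotating disk with $\mu>0$. Equation (7) says $F=1$ on $S$. Since

$$a_{,R}=\rho^2e^{2\sigma}(1-v^2)^{-2}G_1\quad\text{on }S,$$

Eq. (6) says that $b$ is constant there. Hence $f=1$ on $S$.

Write $f_{,\zeta}=c_1+ic_2$ on the upper side. There (20) becomes

$$x_{0,\rho}=\frac\rho W\,(c_1x_1+c_2x_2),\qquad x_{i,\rho}=\frac\rho W\,c_i\,x_0\quad(i=1,2). \tag{28}$$

On the lower side $c_1$ changes sign and $c_2$ does not. Combining this with the first line of (24), we find that $x_0^{\rm r}$, $x_1^{\rm r}$ and $x_2^{\rm r}/W$ do not jump across $\Gamma$. This is the counterpart of the absence of a jump in the rim matrix of [1].

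At the rim, the first derivatives of $\rho,\sigma,\omega$ with respect to $R,\theta$ vanish, by symmetry and by (6) and (8). Consequently $A$ and $B$ are bounded near the rim, and (22) gives $x^{\rm r}\to(1,0,0)$ as $K\to\pm i$.

The three functions are thus entire. By (24) they are real and even. The transport (28) is $\mathbf 1+O(K^{-1})$, so by (26) both $x^{\rm r}_0$ and $x^{\rm r}_1$ have the leading term $\mu K^2$, and $x_2^{\rm r}/W$ is constant. The constraint in (23) fixes the square of this constant. After reversing the sense of rotation if necessary, we obtain

$$x^{\rm r}=\big(1+\mu W^2,\ \mu W^2,\ -\sqrt{2\mu}\,W\big),\qquad W^2=K^2+1 . \tag{29}$$

### C. Surface

Let $K$ tend to $\Gamma$ from the right, and put

$$\tau=\mu(1-\rho^2),\qquad y=\mu(1+K^2),\qquad s=\sqrt{y-\tau},\qquad c_i=\sqrt\mu\,\gamma_i(\tau).$$

Equations (28) and (29) become

$$x_0'=-\frac{\gamma_1x_1+\gamma_2x_2}{2s},\qquad x_i'=-\frac{\gamma_ix_0}{2s}, \tag{30}$$

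$$x|_{\tau=y}=(1,0,0),\qquad x|_{\tau=0}=(1+y,\ y,\ -\sqrt{2y}), \tag{31}$$

for all $0<y<\mu$. A prime denotes $d/d\tau$. This is a nonlinear Abel equation for $\gamma$, and $\mu$ enters only through the length of the interval.

#### 1. Uniqueness

Our regularity assumptions imply that $\gamma$ is continuous and $|\gamma'|\le C/\sqrt\tau$. Write (30) as $x'=-\mathsf A(\gamma)x/2s$, with propagator $\mathcal U(\tau,y)$. Let $\tilde\gamma$ be a second solution, and integrate the $\tau$-derivative of $\tilde{\mathcal U}^{-1}\mathcal U\,(1,0,0)^T$ from $0$ to $y$. This gives

$$\int_0^y\mathcal K(y,\tau)\,\frac{(\gamma-\tilde\gamma)(\tau)}{\sqrt{y-\tau}}\,d\tau=0 , \tag{32}$$

where $\mathcal K\xi$ consists of the last two components of $\tilde{\mathcal U}^{-1}\mathsf A(\xi)\,\mathcal U\,(1,0,0)^T$.

The propagator is the ordered exponential of $s\,\mathsf A(\gamma(y-s^2t^2))$ over $0\le t\le1$. The matrix $\mathsf A$ exchanges the first component with the last two, so only terms with an even number of factors $s$ contribute to $\mathcal K$. Since $y-s^2t^2\ge y(1-t^2)$, it follows that $\mathcal K(y,y)=\mathbf 1$ and that $\mathcal K_{,y}$ is bounded.

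Multiply (32) by $(y_1-y)^{-1/2}$, integrate over $0<y<y_1$ and differentiate with respect to $y_1$. The result is a homogeneous Volterra equation of the second kind with bounded kernel. Hence $\gamma=\tilde\gamma$. The same argument with $\tilde{\mathcal U}=\mathcal U$ shows that the linearization of (30), (31) has only the zero solution.

#### 2. Explicit solution

Put $q_+^2=\sqrt{1+\tau^2}-\tau$, and parametrize the curve $\beta^2=1-2\tau q^2-q^4$ by

$$q=q_+\cos\varphi,\qquad \beta=\sin\varphi\,\sqrt{1+q_+^4\cos^2\varphi},\qquad U(\tau,\varphi)=\int_0^\varphi\frac{2q_+\,dt}{\sqrt{1+q_+^4\cos^2t}} . \tag{33}$$

At fixed $\tau$ we have $dU=-2dq/\beta$. Define $\varphi(\tau)$ for all $\tau\ge0$ by

$$U(\tau,\varphi)=I(\tau)\equiv\frac{\sqrt2}{\pi}\int_0^\tau\frac{h(y)\,dy}{\sqrt{\tau-y}},\qquad h(y)=\frac{\operatorname{arsinh}y}{\sqrt{1+y^2}} . \tag{34}$$

The resulting $q$ and $\beta$ are the parameter functions $e^{V_0}$ and $|b_0|$ of [1,3]. We claim that

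$$\gamma_1=\sqrt2\,\beta'/q,\qquad \gamma_2=2\sqrt2\,q' . \tag{35}$$

The functions $q$ and $\gamma_1/\sqrt\tau$ are analytic for $\tau\ge0$. This includes the zeros of $q$, because

$$\beta\beta'=-q^2-2(\tau+q^2)\,qq' . \tag{36}$$

To verify the claim, consider

$$Q=(-\sqrt2\,qs,\ \beta,\ y+q^2).$$

By (35) and (36), $Q$ solves (30). It satisfies $Q_1^2+Q_2^2-Q_0^2=N^2$ with $N=\sqrt{1+y^2}$. Write $(Q_1,Q_2)=\sqrt D\,(\sin\Theta,\cos\Theta)$ with $|\Theta|<\pi/2$. The solution that starts from $(1,0,0)$ at $\tau=y$ remains Lorentz-orthogonal to $Q$. It therefore has the form

$$x=\frac{\cosh\psi}{N}\big(\sqrt D,\ Q_0\sin\Theta,\ Q_0\cos\Theta\big)+\sinh\psi\,\big(0,\ \cos\Theta,\ -\sin\Theta\big),\qquad\psi(y)=0 .$$

Differentiate $\sinh\psi=x_1\cos\Theta-x_2\sin\Theta$, and use $\gamma_1\cos\Theta-\gamma_2\sin\Theta=\sqrt{2D}\,\Theta'/q$. This yields

$$\psi'=-\frac{N\,\Theta'}{\sqrt2\,q\,s}. \tag{37}$$

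Now treat $\tau$ and $q$ as independent variables. Direct differentiation gives

$$\frac{\Theta_{,q}}q-U_{,q}=\frac{2s^2(y+q^2)}{\beta D},\qquad \frac{\Theta_{,\tau}}{q^2}=-\frac{y+q^2}{\beta D}.$$

These two identities say that the form $(d\Theta/q-dU)/s$ is closed. It is regular in $(\tau,\varphi)$ for $\tau<y$, and it vanishes along the line $\varphi=0$. Hence it is the differential of

$$-s\int_0^\varphi\frac{y+q^2}{D}\,U_{,\varphi}\,d\varphi .$$

This function vanishes at both ends of our curve, since $\varphi(0)=0$ and $s=0$ at $\tau=y$. From (37) and Abel's inversion formula we get

$$\psi(0)=\frac N{\sqrt2}\int_0^y\frac{I'(\tau)\,d\tau}{\sqrt{y-\tau}}=\operatorname{arsinh}y .$$

At $\tau=0$ we have $q=1$, $\Theta=0$ and $\sqrt D=1+y$. Thus (31) holds, and (35) is proved.

#### 3. Parameter relations

All data on the disk now follow. Put $j=\rho v$. By (19), $j_{,\rho}=-\rho c_2$. Together with (6), (9) and $F=1$, this gives

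$$j=\sqrt{2/\mu}\,\big(q(\tau)-q(\mu)\big),\quad e^\sigma=1-v^2,\quad 4\pi\Sigma e^\nu=c_1,\quad n=\frac{2c_1j\,|\cos\theta|}{\rho^2},\quad \Omega=-\tfrac12c_2\big|_{\rho=0}, \tag{38}$$

$$J(\mu)=\frac{\sqrt2}{4\mu}\int_0^\mu\gamma_1(\tau)\big(q(\tau)-q(\mu)\big)\,d\tau . \tag{39}$$

For large $y$, integration of (30) from the rim gives $x_0=y+O(\sqrt y)$ and then $x_2=-\sqrt{2y}\,q(\tau)+O(1)$. Comparison with (26) shows that

$$m=\sqrt{2\mu}\,q(\mu). \tag{40}$$

Let $\mu_0$ be the first zero of $q$. This is the constant $4.62966\ldots$ of [1], but its numerical value is not needed. Appendix B establishes the following inequalities:

$$\gamma_1/\sqrt\tau>0\quad\text{and}\quad q'<0\qquad(0\le\tau\le\mu_0), \tag{41}$$

$$2q(\tau)^2<\mu_0-\tau\qquad(0\le\tau<\mu_0), \tag{42}$$

$$dk/d\mu<0\quad\text{for}\quad k(\mu)=q(\mu)/\sqrt{J(\mu)}\qquad(0<\mu\le\mu_0). \tag{43}$$

Since $J\to0$ as $\mu\to0$, the function $k(\mu)$ maps $(0,\mu_0]$ onto $[0,\infty)$.

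An asymptotically flat rigid disk with $\Sigma\ge0$ and $\hat\Omega\ne0$ must have $\mu<\mu_0$. Indeed, $\Omega-\omega$ obeys the maximum principle by (11), and on $S$

$$(1+v^2)(\Omega-\omega)_{,R}=-2(\Omega-\omega)\,\sigma_{,R},\qquad\sigma_{,R}\le0 .$$

By Hopf's lemma, $\Omega-\omega$ cannot take the sign opposite to that of $\Omega-\omega_\infty$, and neither can $j$. According to (27) and (40), $q(\mu)$ is non-zero and has the sign of $\Omega-\omega_\infty$. This excludes $\mu=\mu_0$. If $\mu>\mu_0$, then (38) gives $j$ the forbidden sign at $\tau=\mu_0$.

Every such disk with $\hat\Omega>0$ therefore has the data (38), with $0<\mu<\mu_0$, $\kappa=q(\mu)$ and $k=k(\mu)$. By (41) and (E), it is determined by its central redshift.

### D. Perturbations

Suppose that the data (38), rescaled to $J=1$, solve (17) for some $0<\mu\le\mu_0$, with $w=1$ and $k=k(\mu)$. For $\mu=\mu_0$, suppose also that they are a limit of such solutions, so that (29) holds by continuity. Let $(\delta\mathsf d,\delta\Omega_c)$ lie in the kernel of $D\mathcal G$.

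By (E), this vector is tangent to a curve of vacuum solutions with fixed $k$. We rescale them to $\sigma_c=0$. Along the curve, (18) and (26) hold exactly, while the boundary conditions hold to first order. In particular $\delta f=0$ on $S$, and $\delta A$, $\delta B$ are bounded near the rim.

The argument of Sec. V B can therefore be differentiated. The functions $\delta x_0^{\rm r}$, $\delta x_1^{\rm r}$ and $\delta x_2^{\rm r}/W$ are entire and even. The first two vanish at $K=\pm i$ and have the leading term $\delta\mu\,K^2$. The third is constant, and it is fixed by the linearized constraint (23), because $\mu>0$. So $\delta x^{\rm r}$ is $\delta\mu$ times the $\mu$-derivative of (29).

By Sec. V C 1, $\delta c_i$ must then be $\delta\mu$ times the $\mu$-derivative of $\sqrt\mu\,\gamma_i(\mu(1-\rho^2))$. The quantities (38)–(40) were computed from $c_i$, $x^{\rm r}$ and the boundary conditions alone. Their variations are therefore also $\delta\mu$ times their $\mu$-derivatives.

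By (26) and continuity, $m=\sqrt{2\mu}\,\kappa$ along the curve. Comparison with (40) gives $\delta\kappa=q'(\mu)\,\delta\mu$. Equation (18) at fixed $k$ gives $\delta\kappa=k\,(d\sqrt J/d\mu)\,\delta\mu$. Subtracting, we obtain

$$\sqrt J\;\frac{dk}{d\mu}\;\delta\mu=0 .$$

By (43), $\delta\mu=0$. Then all variations in (38) and (39) vanish. Thus $D\mathcal G$ is injective, and this includes the black hole limit $k=0$.

## VI. Construction of the disks

### A. Weak fields

We perturb the Newtonian solution, as is customary for rotating stars [12]. Use (4) to make $\sigma_\infty=0$, and set

$$\Omega_c=\epsilon,\qquad\sigma=\epsilon^2\tilde\sigma,\qquad\omega=\epsilon^3\tilde\omega .$$

Take $\tilde\sigma$ and $\tilde\omega-\tilde\omega_\infty$ in the weighted $C^{3,\alpha}$ spaces with decay $r^{-1/2}$ and $r^{-5/2}$, respectively. After division by their leading powers of $\epsilon$, Eqs. (6)–(8) and (11) are analytic in $\epsilon^2$, $w$ and the unknowns. At $\epsilon=0$ they read $\Delta_3\tilde\sigma=0=\Delta_5\tilde\omega$, with

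$$\tilde\sigma|_S=\tilde\sigma_c-2\int_0^\rho\rho\,w^2\,d\rho,\qquad\tilde\sigma_{,R}\big|_{\rm rim}=0,\qquad\tilde\omega_{,R}\big|_S=2w\,\tilde\sigma_{,R}. \tag{44}$$

The function $-\tilde\sigma/2$ is the potential of the Newtonian disk.

The linear operator in this problem is invertible. One first solves the exterior Dirichlet problem for $\tilde\sigma$. The rim condition fixes the free constant $\tilde\sigma_c$, because the decaying harmonic function equal to $1$ on $S$ has a non-zero normal derivative. One then solves the exterior Neumann problem for $\tilde\omega$.

The analytic implicit function theorem now gives a solution for small $\epsilon$, in the form of a convergent series in $\epsilon^2$. The decay improves to (2) as in Appendix A. Positivity of the density is an open condition, because $\sigma_{,R}/\cos^2\theta$ depends continuously on $\sigma\in C^3$ when (8) holds. This proves (A).

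### B. Rigid rotation

We first show that $D\mathcal G$ is a Fredholm operator of index zero at a rigid disk. Put

$$a_2=\frac{2(\Omega-\omega)}{1+v^2},\qquad a_1=\rho^2e^{2\sigma}a_2,\qquad\text{so that}\qquad a_1a_2=\frac{4v^2}{(1+v^2)^2}<1 .$$

Up to non-vanishing factors and a compact operator, $D\mathcal G$ is the member $t=1$ of the family

$$\mathcal P_t(\delta\mathsf d,\delta\Omega_c)=\big(\delta\omega_{,R}-ta_2\,\delta\sigma_{,R},\ \ \delta\sigma-\delta\sigma_c-ta_1\,\delta\omega,\ \ 0\big),\qquad0\le t\le1 .$$

Extend $a_1,a_2$ off $S$ independently of $R$, and make the invertible substitution

$$p_1=\delta\sigma-ta_1\delta\omega,\qquad p_2=\delta\omega-ta_2\delta\sigma .$$

Then $\mathcal P_t$ prescribes Dirichlet data for $p_1$, up to a constant, and Neumann data for $p_2$. Since $a_1$ contains the factor $\sin^2\theta$, the linearized equations (11) express $\Delta_3p_1$ by regular terms of lower order. They express $\Delta_5p_2$ by such terms and a multiple of $\cot\theta\,p_{1,\theta}$.

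Schauder estimates [13], applied first to $p_1$ and then to $p_2$, give

$$\|\delta\mathsf d\|\le C\big(\|\mathcal P_t(\delta\mathsf d,\delta\Omega_c)\|+\|(\delta\sigma,\delta\omega)\|_{C^3(1\le R\le2)}\big).$$

The last term is a compact seminorm. Each $\mathcal P_t$ thus has closed range and finite-dimensional kernel, and the index does not depend on $t$. At $t=0$, the constraint $\delta J=0$ contributes $-1$ to the index, and the constants in $\delta\sigma$ contribute $+1$. The variable $\delta\Omega_c$ and the third component cancel each other. The index is zero.

Together with Sec. V D, this shows that $D\mathcal G$ is invertible.

Now consider the set of those $\mu\in(0,\mu_0)$ for which (38) satisfies $|v|<1$ and defines a solution of (17) with $k=k(\mu)$.

- It is not empty, by Secs. VI A and V C.
- It is open. The implicit function theorem gives rigid disks of positive density for all nearby $k$. By Sec. V C they have the data (38), and by (43) they fill a neighbourhood of $\mu$.
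- It is closed in $(0,\mu_0)$. For a solution, $\sigma$ is superharmonic and $\sigma_{,R}\le0$ on $S$, so $\sigma\ge\sigma_\infty$. This means $1-v^2\ge q(\mu)^2$. Hence $|v|<1$ persists in a limit, and (17) persists by continuity.

The set is therefore all of $(0,\mu_0)$. The density is positive by (41). This proves (B).

At $\mu=\mu_0$ we have $v^2=2q(\tau)^2/(\mu_0-\tau)<1$ by (42). The data (38) are therefore smooth up to and including $\mu_0$, and by continuity they solve (17) with $k=0$. We have obtained a continuous curve of rigid solutions for $0\le k<\infty$, along which $D\mathcal G$ is invertible.

### C. Differential rotation

For the weak-field solutions, $J/\epsilon^3$ is analytic in $(\epsilon^2,w)$ and positive at $\epsilon=0$, $w=1$. Hence $k=J^{-1/2}$ is a strictly decreasing function of small $\epsilon>0$, uniformly for $w$ near $1$. These solutions cover a fixed interval $k_1\le k<\infty$.

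The remaining interval $0\le k\le k_1$ is compact. We apply the implicit function theorem to (17) along the rigid curve, with $k$ and $w$ as continuous parameters. By compactness there is one $\delta_0>0$ that serves for all these $k$. For $\|w-1\|<\delta_0$, Eq. (17) has exactly one solution in a fixed small neighbourhood of the rigid solution with the same $k$. This solution is continuous in $(k,w)$.

After decreasing $\delta_0$, we have $|v|<1$ and a positive density on the whole interval. By local uniqueness, the solution then also agrees with the weak-field solution at $k=k_1$. By (E), every member with $k>0$ is regular outside the disk and asymptotically flat. This proves the existence statement and the Newtonian limit in (C).

## VII. Physical discussion

It remains to identify the limit $k\to0$. Choose units with $J=1$, so that $\rho_0=k$. The data $\mathsf d$ and $\Omega_c$ converge as $k\to0$. Hence

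$$1+Z_0=e^{\sigma_c/2}/k\to\infty .$$

Since $Z_0\to0$ in the Newtonian limit, each sequence contains disks of every central redshift.

In the coordinates of a distant observer, (16) reads

$$\operatorname{dist}\big((X,Y),(X,Y)_{\text{extreme Kerr}}\big)\le C\rho_0/\hat r . \tag{45}$$

In particular $|\hat\sigma-\hat\sigma_{\rm Kerr}|\le C\rho_0/\hat r$. Since $\hat\sigma\sim2M/\hat r$, we get $M=1+O(k)$.

The interior estimates of Appendix A extend the convergence (45) to derivatives, locally in $\hat r>0$. By (46) below, $|\hat\nabla\hat\omega|\le C(1+\hat r)^{-2}$ for $\hat r\ge2k$. Integration from infinity and dominated convergence show that $\hat\omega$ tends to its Kerr value. Then (12) gives the same for $\nu$ in the hatted coordinates. Dominated convergence also shows that $\hat\omega$ at $\hat r=2k$ tends to $1/2$, the angular velocity of the horizon. On the disk, $\hat\Omega$ differs from $\hat\omega|_{\hat r=2k}$ by $O(k)$. Hence $2M\hat\Omega\to1$, and the proof of (C) is complete.

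The extreme Kerr metric has an ergoregion in $\hat r>0$, so all the disks with small $k$ have one too.

Seen from infinity, the rotation becomes rigid in the limit. This agrees with Ansorg's observation [9] that a fixed non-constant profile $\hat\Omega(\rho)/\hat\Omega(0)$ cannot be continued to the black hole, and it is the reason for the normalization (10). Seen from the centre of the disk, the differential rotation survives unchanged. The solutions with $k=0$ describe differentially rotating disks in a space-time that approaches the extreme Kerr throat. Their dependence on the free function $w$ leaves no trace in the exterior limit.

The method has limitations. The number $\delta_0$ comes from a compactness argument and is not explicit. Uniqueness for $w\ne1$ has been shown only locally, and no closed form of these solutions is obtained. Some restriction on $w$ is unavoidable, since positivity of the density can fail even in Newtonian theory. Which rotation laws far from rigid rotation admit a complete sequence remains open.

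## Appendix A: The exterior problem

The proof of (E) adapts Weinstein's treatment of singular harmonic maps [14] to a boundary that meets the axis. For harmonic maps into the hyperbolic plane, three kinds of functions are subharmonic [14,15]:

- the distance between two maps;
- the length of a solution of the linearized equations;
- the Busemann functions $\ln[(X^2+(Y-Y_0)^2)/X]$.

The axis has zero capacity in $\mathbb R^3$. It can be ignored in the maximum principle for functions that are bounded above.

*Local estimates.* Suppose that on a shell $|\sigma|\le C$, and that $|Y\pm4J|\le C\rho^2$ in its upper and lower half, respectively. Then $\sigma$ and $\omega$, the latter up to a constant, are bounded in $C^{3,\alpha}$ on smaller shells. The bound extends to any boundary sphere on which the data $(\sigma,n)$ are bounded in $C^{3,\alpha}\times C^{2,\alpha}$.

To prove this, let $Y_*$ be a regular extension of the boundary values, with $Y_*\pm4J=O(\rho^4)$. Multiply $\nabla\cdot(X^{-2}\nabla Y)=0$ by $Y-Y_*$ and the square of a cut-off function, and integrate. This bounds $\int X^{-2}|\nabla Y|^2d^3x$ locally, and thus bounds $\nabla\omega$ in $L^2_{\rm loc}(\mathbb R^5)$.

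In $\mathbb R^5$, $\omega$ solves the uniformly elliptic equation $\nabla\cdot(e^{2\sigma}\nabla\omega)=0$ with bounded conormal data. The De Giorgi–Nash theorem and Caccioppoli's inequality give, for some $\eta>0$ and all small balls of radius $l$,

$$\int|\nabla\omega|^2d^5x\le Cl^{3+2\eta}.$$

By axial symmetry, $\int\rho^2|\nabla\omega|^2d^3x\le Cl^{1+2\eta}$ on three-dimensional balls. The first equation (11) and Morrey's potential estimate then make $\sigma$ Hölder continuous. Schauder estimates, applied alternately to $\omega$ and $\sigma$, finish the proof [13].

*Bounded shells.* On a shell $1\le R\le R_1$, the superharmonic function $\sigma$ is bounded below by its boundary values. The function

$$\ln\frac{X^2+(Y+4J)^2}{X}-\ln\frac{1-\cos\theta}{1+\cos\theta}$$

is subharmonic and bounded above, the second logarithm being harmonic. It is therefore bounded by its boundary values. In the upper half this gives $\sigma\le C$ and $|Y+4J|\le C\rho^2$. The lower half follows by symmetry. So the hypotheses of the local estimates hold on a shell whenever they hold on its two boundary spheres.

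Prescribe $\mathsf d$ at $R=1$ and the data of (15) at $R=R_1$. The two sets of Neumann data are compatible, since both have $J=1$. Multiply both by $t\in[0,1]$. Given $\sigma\in C^{1,\alpha}$, solve the linear Neumann problem for $\omega$, and then the linear Dirichlet problem for a new $\sigma$. This map is compact, and it is constant for $t=0$. Its fixed points are uniformly bounded by the preceding estimates. The Leray–Schauder theorem gives a solution for $t=1$.

*Exhaustion.* The distance between this solution and (15) vanishes at $R=R_1$. On the disk it is at most $C+2|\ln r|$, with $C$ depending only on $\mathsf d$ and $k$. Near the centre it grows at most logarithmically. Comparison with the harmonic function $1/r$ gives (16), uniformly in $R_1$.

The estimate (16) supplies the hypotheses of the local estimates on every fixed sphere $R>1$. A subsequence therefore converges as $R_1\to\infty$. Uniqueness holds among all solutions whose distance from (15) tends to zero at infinity, by the maximum principle for their mutual distance.

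*Decay.* Rescale an annulus $r\sim r_1$ to unit size, and apply (4) with $e^{-l}=(1+kr_1)^2$. By (16), the local estimates apply uniformly. They give

$$|\nabla\omega|\le C(1+kr)^{-2}\qquad(r\ge2), \tag{46}$$

with $C$ locally uniform in $\mathsf d$ and $k\ge0$.

For fixed $k>0$, Eq. (16) shows that $\sigma-2\ln k$ and the rescaled $(Y\pm4J)/\rho^2$ are $O(1/r_1)$. The same estimates then give $\nabla\omega=O(r^{-3})$ and $\nabla\sigma=O(r^{-2})$. Inserting these into (11) and using the Green functions of $\Delta_3$ and $\Delta_5$ twice yields (2), with $\rho_0=k$. Conversely, (2) with $J=1$ and $\rho_0=k$ implies that the distance from (15) tends to zero.

*Dependence on the data.* Continuity in $(\mathsf d,k)$, locally in $C^3$, follows from the uniform bounds and uniqueness. Schauder estimates for differences improve it to $C^{3,\alpha}$.

For two sets of data with the same $k$, the boundary values of $Y$ differ by $O(\rho^4)$, since both have $J=1$. The maximum principle gives

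$$\operatorname{dist}\le C\|\mathsf d-\tilde{\mathsf d}\|/r .$$

The energy estimate used above, applied to $Y-\tilde Y$, and linear elliptic estimates then bound the difference quotients locally in $C^{3,\alpha}$. Their limits solve the linearized equations with the prescribed data, and have length at most $C\|\delta\mathsf d\|/r$. Such a solution is unique by the maximum principle. So all directional derivatives exist and are bounded linear functions of $\delta\mathsf d$.

Finally, let $(\mathsf d_i,k_i)\to(\mathsf d,k)$ and $\|\delta\mathsf d_i\|=1$. Consider the linearized solutions with data $\delta\mathsf d_i$ at $(\mathsf d_i,k_i)$ and at $(\mathsf d,k)$. By compactness and uniqueness, both converge along a subsequence to the same limit, locally in $C^3$. Their difference has zero data, so by the Schauder estimates it tends to zero locally in $C^{3,\alpha}$. The derivative is therefore continuous in operator norm, which completes the proof of (E).

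## Appendix B: The parameter functions

Put $T=\tau/\sqrt{1+\tau^2}$. For $y=\sinh t$,

$$\frac{y\,h'(y)}{h(y)}=\frac{\tanh t}{t}-\tanh^2t ,$$

which decreases from $1$. Moreover $h\le\min(y,1/\sqrt2)$. Substituting $y=\tau\xi$ in (34), we find

$$\frac12+\frac T{\operatorname{arsinh}\tau}-T^2\le\frac{\tau I'}{I}\le\frac32,\qquad I\le\min\Big(\frac{4\sqrt2}{3\pi}\tau^{3/2},\ \frac2\pi\sqrt\tau\Big). \tag{47}$$

The product $\sqrt\tau\,I$ diverges as $\tau\to\infty$, whereas $U(\tau,\pi/2)\le\pi/\sqrt{2\tau}$. So $\varphi$ reaches $\pi/2$, and $\mu_0$ is finite. Equation (33) gives

$$\varphi^2\le\tfrac12I^2\sqrt{1+\tau^2}. \tag{48}$$

At $\mu_0$ this implies $\mu_0\sqrt{1+\mu_0^2}\ge\pi^4/8$, and hence $\mu_0>3$.

For $0<\tau<\mu_0$ let $\Lambda=\tau+q^2=\sqrt{1+\tau^2-\beta^2}$. With $\beta$ as the variable of integration,

$$U=\int_0^\beta\frac{d\beta}{\Lambda\sqrt{\Lambda-\tau}} .$$

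The operator $\tau\partial_\tau$, applied to the logarithm of the integrand, gives $p/2-p^2$ with $p=\tau/\Lambda\in[T,1]$. This lies between $-\frac12$ and $\frac12-T^2$. Differentiating $U=I$ and using (47) and (36), we obtain

$$\frac{I\,T}{\tau\operatorname{arsinh}\tau}\le\frac{\beta'}{\Lambda q}\le\frac{2I}\tau,\qquad -2q'=\frac q\Lambda+\beta\,\frac{\beta'}{\Lambda q}. \tag{49}$$

These relations prove (41). The end points are included by continuity.

For $\tau\ge2$ we have $q^2\le1/(2\tau)$ and $q^2\beta^2\le q^2(1-2\tau q^2)\le1/(8\tau)$. Then (47) and (49) give

$$|(q^2)'|\le\frac18+\frac{\sqrt2}{\pi\tau}<\frac12 .$$

So $\tau+2q^2$ increases strictly on $[2,\mu_0]$ and ends at the value $\mu_0$. On $[0,2]$ it is at most $2\sqrt{1+\tau^2}-\tau<3<\mu_0$. This proves (42).

Finally, let $\mu<\mu_0$ and write $q=q(\mu)$. From (39), the bound $q(\tau)\le1$ and (49) we get

$$\frac{d}{d\mu}\ln\frac J{q^2}\ \ge\ |q'|\Big(\frac1{1-q}+\frac2q\Big)-\frac1\mu\ >\ \frac1{\mu+q^2}\Big(1+\frac q{2(1-q)}\Big)-\frac1\mu .$$

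The last expression is non-negative if $2q(1-q)\le\mu$. This is obvious for $\mu\ge\frac12$. For $\mu\le\frac12$, Eqs. (47) and (48) give $\varphi^2\le\mu^3/2$. Therefore $1-q\le1-q_++\varphi^2/2\le\mu/2+\mu^3/4$. Together with $q\le(1+\mu)^{-1/2}$ this yields

$$2q(1-q)\le\mu\,\frac{1+\mu^2/2}{\sqrt{1+\mu}}\le\mu .$$

At $\mu_0$ we have $dk/d\mu=q'/\sqrt J<0$. This proves (43).
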